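\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\LL}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\W}{\mathsf W}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[Relative equilibrium states by averaging]{A short proof of the
multiplicative ergodic characterization of relative equilibrium states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A factor map on an irreducible shift of finite type, together with a H\"older
potential, determines a cocycle of transfer operators over the factor.
Antonioli, Hong and Quas proved that over a fully supported ergodic measure, the
top Lyapunov exponent of this cocycle is the relative pressure, and the top
Oseledets space has dimension equal to the number of ergodic relative
equilibrium states, counted with multiplicity.

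We give a simpler proof. It takes place inside the finite-dimensional top
Oseledets space, and replaces cone contraction and the combinatorics of
transition blocks by an elementary averaging argument.
\end{abstract}
\maketitle

\section{Introduction}

Let $X\subset A^\Z$ be an irreducible shift of finite type on a finite alphabet,
and let $\pi$ be a factor map from $X$ onto a sofic shift $Z$. All shift maps
are denoted by $\sigma$. We suppose that $\pi$ is \emph{forward-looking}, meaning
that $\pi(x)_0$ is determined by $x_0,x_1,\ldots$, so that $\pi$ is also defined
on the one-sided shift $X^+$. Fix $0<\beta<1$ and give $X^+$ the metric
$d(x,x')=\beta^{\min\{n\colon x_n\ne x'_n\}}$. Let $C^\beta(X^+)$ be the space of
real Lipschitz functions, with Lipschitz constant $|f|_\beta$ and norm
$\|f\|_\beta=\max(\|f\|_\infty,|f|_\beta)$.

Fix a potential $\phi\in C^\beta(X^+)$. Its \emph{relative pressure} over an
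invariant measure $\nu$ on $Z$ is
$$
r_\pi(\nu)=\max\Big\{h_\mu-h_\nu+\int\phi\,d\mu\colon
\mu\text{ invariant},\ \pi_*\mu=\nu\Big\},
$$
and the maximizing measures are the \emph{relative equilibrium states}.
For $z\in Z$, define an operator on $C^\beta(X^+)$ by
$$
\LL_zf(x)=\sum_{\sigma x'=x,\ \pi(x')_0=z_0}e^{\phi(x')}f(x'),
$$
and put $\LL_z^{(n)}=\LL_{\sigma^{n-1}z}\circ\cdots\circ\LL_z$. Thus
$\LL_z^{(n)}f(x)$ is the sum of $e^{S_n\phi(wx)}f(wx)$ over the words $w$ of
length $n$ for which $wx\in X^+$ and $\pi(wx)_0^{n-1}=z_0^{n-1}$. Here $wx$ is the
concatenation and $S_n\phi=\sum_{j<n}\phi\circ\sigma^j$.

Over an ergodic measure $\nu$, the multiplicative ergodic theorem supplies a
top exponent $\lambda$ for this cocycle and a finite-dimensional equivariant
space $E(z)$ of functions growing at that rate. The \emph{multiplicity} of
$\lambda$ is $\dim E(z)$. To describe it, we use two results of Yoo. First,
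$\pi$ can be written as $\pi_2\circ\pi_1$, where $\pi_1\colon X\to Y$ has class
degree one and $\pi_2\colon Y\to Z$ is finite-to-one, of degree equal to the
class degree of $\pi$ \cite{Yoo-factor}. Second, $\nu$ has finitely many ergodic
lifts to $Y$, and each carries a multiplicity \cite{Yoo-mult}. These notions are
recalled in Section \ref{sec:background}.

\begin{thm}[Antonioli, Hong and Quas \cite{AHQ}]\label{thm:main}
Let $X$, $Z$, $\pi$ and $\phi$ be as above, and let $\pi=\pi_2\circ\pi_1$ be any
factorization in which $\pi_1\colon X\to Y$ has class degree one and
$\pi_2\colon Y\to Z$ is finite-to-one. Let $\nu$ be a fully supported ergodic
measure on $Z$, whose ergodic lifts to $Y$ are $\nu_1,\ldots,\nu_k$, with
multiplicities $m_1,\ldots,m_k$.

Then the top Lyapunov exponent of $(\LL_z^{(n)})$ on $C^\beta(X^+)$ equals
$r_\pi(\nu)$, and its multiplicity is
$$
M=\sum_{i\colon r_{\pi_1}(\nu_i)=r_\pi(\nu)}m_i.
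$$
\end{thm}

(The formula for $r_\pi$ in the introduction of the preprint version of
\cite{AHQ} omits the term $-h_\nu$. The abstract, example and proofs there use
relative entropy, as we do. Since $h_{\nu_i}=h_\nu$, the choice does not affect
$M$.)

The reduction to matrices given in \cite{AHQ} also follows from our proof.

\begin{cor}\label{cor:locconst}
Suppose in addition that $\phi$ is locally constant. For all large $N$, the
functions of $x_0^{N-1}$ form an invariant subspace, on which the cocycle
has top exponent $r_\pi(\nu)$ with multiplicity $M$.
\end{cor}

The only earlier proof of Theorem \ref{thm:main} that we know is the one in
\cite{AHQ}. It treats class degree one by constructing a family of cones,
bounding projective diameters with the help of a minimal transition block, and
applying Horan's cocycle version of Birkhoff's contraction theorem \cite{Horan}.
It then passes to the general case using Yoo's explicit construction of $Y$, the
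structure theory of transition classes \cite{AHJ}, a degree joining and a second
cocycle over $Y$.

We need none of these steps. The observation behind our proof is that only
functions in $E(z)$ have to be controlled. Since $E(z)$ is finite-dimensional,
the Lipschitz constants of these functions are bounded by their suprema, and no
invariant cone is needed to keep track of regularity. What is left is the
argument of Markov and Doeblin that repeated averaging shrinks the range of a
function (see \cite{Seneta}). It shows that each $\pi_2$-preimage of $z$
contributes at most one dimension to $E(z)$.

\section{An Example}

The averaging can be seen directly in the following example, an infinite-to-one
variant of one given by Yoo \cite{Yoo-joinings}. Let $X=\{0,0',1,2\}^\Z$,
$Y=Z=(\Z/3\Z)^\Z$ and $\phi=0$. Let $\pi_1$ erase primes and let
$\pi_2(y)_n=y_n+y_{n+1}$. The preimages of $z=\pi_2(y)$ are $y$ and
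$y\pm\epsilon$, where $\epsilon_n=(-1)^n$.

Let $\nu_1$ be the Bernoulli measure with weights $(p,\frac{1-p}2,\frac{1-p}2)$,
where $0<p<1$, and let $\nu$ be its image in $Z$. For $\nu_1$-a.e.\ $y$, the
points $y+\epsilon$ and $y-\epsilon$ are generic for a single ergodic measure
$\nu_2$, which equals $\nu_1$ only when $p=\frac13$. Each zero of a point of $Y$
can be lifted to $X$ in two ways, so
$$
r_{\pi_1}(\nu_1)=p\log2\quad\text{and}\quad
r_{\pi_1}(\nu_2)=\tfrac{1-p}2\log 2.
$$
Hence $M$ is $1$, $2$ or $3$ according as $p>\frac13$, $p<\frac13$ or
$p=\frac13$.

Now let $y$ be any of the three preimages of $z$, and let $N_n$ be the number of
zeros in $y_0^{n-1}$. If $\pi_1(x)_0=y_n$, then $\LL_z^{(n)}f(x)$ is $2^{N_n}$
times the average of $f(wx)$ over the lifts $w$ of $y_0^{n-1}$. These averages
lie within $\beta^n|f|_\beta$ of a number $\eta_y(f)$ that depends on neither $x$
nor $n$. So on this part of $X^+$, the function $\LL_z^{(n)}f$ grows like
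$2^{N_n}$ unless $\eta_y(f)=0$, in which case it is exponentially smaller.
Theorem \ref{thm:class} below produces such a functional $\eta_y$ in general.

\section{Background}\label{sec:background}

We list here the results on which the proof depends. Apart from the relative
variational principle and a basic fact about finite-to-one maps, they are those
that define the terms in Theorem \ref{thm:main}.

Petersen, Quas and Shin \cite{PQS} showed that an ergodic measure has only
finitely many ergodic lifts of maximal relative entropy. Allahbakhshi and Quas
\cite{AQ} bounded their number by means of the following relation. For a factor
map $\pi_1\colon X\to Y$ and $\xi,\xi'\in\pi_1^{-1}y$, write $\xi\to\xi'$ if for
every $n$, some point of $\pi_1^{-1}y$ agrees with $\xi$ on $(-\infty,n]$ and
with $\xi'$ at all sufficiently large coordinates. The classes of the relation
``$\xi\to\xi'$ and $\xi'\to\xi$'' are the \emph{transition classes}. By
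\cite{AQ}, all right transitive points (those with dense forward orbit) have
the same number of transition classes, called the \emph{class degree}. Thus
class degree one means that $\xi\to\xi'$ whenever $\xi$ and $\xi'$ lie over the
same right transitive point.

In that case, Allahbakhshi, Antonioli and Yoo \cite{AAY} showed that there is
just one relative equilibrium state over each fully supported ergodic measure.
This is why $M$ counts relative equilibrium states, although we shall not use it.

\begin{thm}[Yoo \cite{Yoo-mult,Yoo-joinings}]\label{thm:Yoo}
Let $\pi_2\colon Y\to Z$ be a finite-to-one factor map and let $\nu$ be ergodic.
Then $\nu$ has finitely many ergodic lifts $\nu_1,\ldots,\nu_k$. There are
positive integers $m_1,\ldots,m_k$, their \emph{multiplicities}, such that for
$\nu$-a.e.\ $z$, the set $\pi_2^{-1}z$ consists of $m_i$ points generic for
$\nu_i$ for each $i$. Moreover, for Borel sets $D\subset Y$,
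$$
\int|D\cap\pi_2^{-1}z|\,d\nu(z)=\sum_im_i\nu_i(D).
$$
\end{thm}

We say that a property holds for \emph{almost every $y$} if it holds
$\nu_i$-a.e.\ for every $i$. By the last formula, it then holds at every
$\pi_2$-preimage of $\nu$-a.e.\ $z$. We always discard a further null set so that
such properties hold along whole orbits.

Under a finite-to-one factor map between irreducible sofic shifts, every
preimage of a doubly transitive point is doubly transitive
\cite[Lemma 9.1.13]{LM}. So for $\nu$ fully supported, almost every $y$ is right
transitive.

For a bounded operator $L$, let $\|L\|_{\mathrm{ic}}$ be the infimum of those $t$
for which finitely many balls of radius $t$ cover the image of the unit ball. It
is at most the distance from $L$ to the operators of finite rank.

\begin{thm}[Multiplicative ergodic theorem \cite{FLQ}]\label{thm:MET}
Let $\nu$ be an ergodic measure on $Z$, and let $z\mapsto\LL_z$ be a
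norm-continuous family of operators on a Banach space $\mathcal B$. Let $\lambda$
and $\kappa$ be the a.e.\ limits of $\frac1n\log\|\LL_z^{(n)}\|$ and
$\frac1n\log\|\LL_z^{(n)}\|_{\mathrm{ic}}$, and suppose that $\kappa<\lambda$.
Then for a.e.\ $z$ there is a splitting $\mathcal B=E(z)\oplus F(z)$ such that:
\begin{itemize}
\item $E(z)$ has constant, finite, positive dimension, and
$\LL_zE(z)=E(\sigma z)$;
\item $\lim\frac1n\log\|\LL_z^{(n)}f\|=\lambda$ for $f\notin F(z)$, while
$\limsup\frac1n\log\|\LL_z^{(n)}f\|<\lambda$ for $f\in F(z)$;
\item as a map into the Grassmannian, $E$ is continuous on each of countably
many Borel sets whose union has full measure.
\end{itemize}
\end{thm}

Finally, for a non-empty closed set $D\subset X$, put
$$
p_n(D)=\sum_w\max\big\{e^{S_n\phi(\xi)}\colon\xi\in D,\ \xi_0^{n-1}=w\big\},
\qquad P(D)=\limsup_{n\to\infty}\tfrac1n\log p_n(D),
$$
where $w$ runs over the words $\xi_0^{n-1}$ with $\xi\in D$. Note that $P(D)$ is
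finite, and that $P(D\cup D')=\max(P(D),P(D'))$.

\begin{thm}[Relative variational principle \cite{LW,Walters}]\label{thm:RVP}
If $\pi\colon X\to Z$ is a factor map between subshifts and $\nu$ is ergodic,
then $P(\pi^{-1}z)=r_\pi(\nu)$ for $\nu$-a.e.\ $z$.
\end{thm}

\section{Proofs}

The plan is as follows. After checking that Theorem \ref{thm:MET} applies, we
show that the preimages $y$ of a typical $z$ use disjoint sets of symbols of $X$
(Lemma \ref{lem:fibres}). A function in $E(z)$ is determined by its restrictions
to the corresponding cylinders, and the restrictions evolve independently
(Lemma \ref{lem:restrict}). Theorem \ref{thm:class} shows that one linear
condition forces a restriction to grow more slowly than the pressure over $y$.
The main theorem then follows by counting dimensions.

Passing to a higher block presentation of $X$ induces a bi-Lipschitz conjugacy
of $X^+$, and hence conjugates the cocycle. We may therefore assume that $X$ is
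one-step, that every symbol of $A$ occurs in $X$, and that $\pi$ is a one-block
map. We assume nothing of this kind about $\pi_1$ or $\pi_2$. We write $\xi$ for
points of $X$ and $x$ for points of $X^+$, and $[v]\subset X^+$ for the cylinder
of a word $v$.

Let $c=\beta|\phi|_\beta/(1-\beta)$ and $C=e^c$. If $w$ has length $n$ and
$wx,wx'\in X^+$, summing a geometric series gives
$|S_n\phi(wx')-S_n\phi(wx)|\le c\,d(x,x')$. Consequently
\begin{equation}\label{eq:dist}
\frac{e^{S_n\phi(wx')}}{e^{S_n\phi(wx)}}\le C
\quad\text{and}\quad
\left|\frac{e^{S_n\phi(wx')}}{e^{S_n\phi(wx)}}-1\right|\le C\,d(x,x').
\end{equation}
The first lemma is the standard quasi-compactness estimate, as in \cite{PP}. We
include it for completeness.

\begin{lem}\label{lem:qc}
Theorem \ref{thm:MET} applies to $(\LL_z^{(n)})$ on $C^\beta(X^+)$.
\end{lem}

\begin{proof}
If $x_0=x'_0$, then $\LL_z^{(n)}f(x)$ and $\LL_z^{(n)}f(x')$ are sums over the
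same words, and we compare them term by term using \eqref{eq:dist}. If
$x_0\ne x'_0$, then $d(x,x')=1$. Together these cases give
$$
\|\LL_z^{(n)}f\|_\beta\le\|\LL_z^{(n)}\one\|_\infty
\big(2C\|f\|_\infty+\beta^n|f|_\beta\big).
$$
Let $\Pi_n$ be the finite rank operator that replaces $f$, on each cylinder of
length $n$, by its value at a chosen point of that cylinder. Then
$\|f-\Pi_nf\|_\infty\le\beta^n|f|_\beta$ and $|f-\Pi_nf|_\beta\le2|f|_\beta$, so
$\|\LL_z^{(n)}-\LL_z^{(n)}\Pi_n\|\le4C\beta^n\|\LL_z^{(n)}\|$. Hence
$\kappa\le\lambda+\log\beta$. Also $\lambda\ge-\|\phi\|_\infty$, because every
$z$ has a preimage, and so $\kappa<\lambda$. Finally, $z\mapsto\LL_z$ is locally
constant.
\end{proof}

For $y\in Y$, define
$$
A_y=\{\xi_0\colon\xi\in\pi_1^{-1}y\},\qquad
\W_n(y)=\{\xi_0^n\colon\xi\in\pi_1^{-1}y\},\qquad
U_y=\bigcup_{a\in A_y}[a].
$$
Let $\chi_y$ be the indicator function of $U_y$, and let
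$\|f\|_y=\max_{U_y}|f|$. For $l>q$, call $y$ \emph{$(q,l)$-connected} if for all
$v\in\W_q(y)$ and $b\in A_{\sigma^ly}$, some word of $\W_l(y)$ begins with $v$
and ends with $b$. All of these depend measurably on $y$, since $\pi_1$ maps
cylinders to closed sets.

If $\xi,\xi'\in\pi^{-1}z$ and $\xi_n=\xi'_n$, their \emph{splice} at $n$ is the
point that follows $\xi$ up to time $n$ and $\xi'$ afterwards. It also lies in
$\pi^{-1}z$. Part (a) of the next lemma is an almost everywhere form of the
mutual separation theorem of Allahbakhshi, Hong and Jung \cite{AHJ}, for which
recurrence gives a quick proof.

\begin{lem}\label{lem:fibres}
For almost every $z$ and each $y\in\pi_2^{-1}z$, the following hold.
\begin{enumerate}
\item[(a)] If $\xi\in\pi^{-1}z$ and $\xi_n\in A_{\sigma^ny}$ for some $n$, then
$\pi_1\xi=y$. In particular, the sets $U_y$, $y\in\pi_2^{-1}z$, are disjoint.
\item[(b)] For every $q$, the point $y$ is $(q,l)$-connected for all large $l$.
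\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $R(z)$ be the least $R\ge0$ such that the coordinates in $[-R,R]$
distinguish the finitely many points of $\pi_2^{-1}z$. (This is a Borel function,
as each set $\{R(z)>m\}$ is $\sigma$-compact.) By Poincar\'e recurrence, almost
every $z$ has $R(\sigma^jz)=R(z)$ for infinitely many positive and infinitely
many negative $j$. So distinct points of $\pi_2^{-1}z$ differ infinitely often in
both directions.

Choose $\xi'\in\pi_1^{-1}y$ with $\xi'_n=\xi_n$, and let $\bar\xi$ be the splice
of $\xi$ and $\xi'$ at $n$. Then $\pi_1\bar\xi$ agrees with $\pi_1\xi$ far to the
left and with $y$ far to the right. All three points lie in $\pi_2^{-1}z$, so
they coincide.

(b) Fix one of the finitely many $v\in\W_q(y)$. For $l>q$, let $D_l$ be the
compact set of those $\xi'\in\pi_1^{-1}y$ for which no word of $\W_l(y)$ begins
with $v$ and ends with $\xi'_l$. By (a), splices of points of $\pi_1^{-1}y$ stay
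in $\pi_1^{-1}y$, so $D_{l+1}\subset D_l$. Since $y$ is right transitive, a point
$\xi\in\pi_1^{-1}y$ with $\xi_0^q=v$ satisfies $\xi\to\xi'$ for every
$\xi'\in\pi_1^{-1}y$. Hence $\bigcap_lD_l$ is empty, and by compactness $D_l$ is
empty for all large $l$.
\end{proof}

A word lying over $z_0^{n-1}$ need not extend to a point lying over $z$ (compare
\cite{PS}). The next lemma shows that such words can be ignored on $E(z)$. Call a
symbol $a$ \emph{reachable} over $z$ if there is an allowed sequence
$\ldots\xi_{-2}\xi_{-1}a$ with $\pi(\xi_j)=z_j$ for all $j<0$. Let $V_z$ be the
space of functions in $C^\beta(X^+)$ that vanish on $[a]$ whenever $a$ is not
reachable. Then $\LL_zV_z\subset V_{\sigma z}$, and $\chi_y\in V_z$ for
$y\in\pi_2^{-1}z$.

\begin{lem}\label{lem:restrict}
For almost every $z$, the following hold.
\begin{enumerate}
\item[(a)] $E(z)\subset V_z$. For $f\in V_z$, $y\in\pi_2^{-1}z$ and
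$x\in U_{\sigma^ny}$,
\begin{equation}\label{eq:class}
\LL_z^{(n)}f(x)=\sum_{w\colon wx_0\in\W_n(y)}e^{S_n\phi(wx)}f(wx).
\end{equation}
\item[(b)] There is a finite $K(z)\ge1$, measurable in $z$, such that for all
$f\in E(z)$ and $a\in A$,
\begin{equation}\label{eq:K}
\|f\|_\beta\le K(z)\max_{y\in\pi_2^{-1}z}\|f\|_y
\quad\text{and}\quad
|\one_{[a]}f|_\beta\le K(z)\|\one_{[a]}f\|_\infty.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(a) Each $f\in E(z)$ lies in the range of $\LL^{(n)}_{\sigma^{-n}z}$ for every
$n$. So if $f(x)\ne0$, then for every $n$ the symbol $x_0$ can be preceded by a
word over $z_{-n}^{-1}$. By compactness it is reachable.

Every term of \eqref{eq:class} occurs in the sum defining $\LL_z^{(n)}f(x)$.
Conversely, suppose that $w$ gives a non-zero term of that sum. Then $w_0$ is
reachable and $x_0\in A_{\sigma^ny}$, so $wx_0$ extends in both directions to a
point $\xi\in\pi^{-1}z$. By Lemma \ref{lem:fibres}(a), $\pi_1\xi=y$, and so
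$wx_0\in\W_n(y)$.

(b) Suppose that $f\in E(z)$ vanishes on every $U_y$. If $f$ does not vanish on
$[a]$, then $a$ is reachable, yet is not the zeroth symbol of any point of
$\pi^{-1}z$. So no point of $[a]$ lies over $z_0^\infty$. By compactness, for
large $n$ no allowed word beginning with $a$ lies over $z_0^{n-1}$. Hence
$\LL_z^{(n)}f=0$ for large $n$, and therefore $f=0$.

Thus $\max_y\|\cdot\|_y$ is a norm on $E(z)$. Both inequalities now follow from
the equivalence of norms on the finite-dimensional spaces $E(z)$ and
$\one_{[a]}E(z)$. Once the set of symbols $\bigcup_yA_y$ is fixed, the least
admissible constant is a supremum of ratios that are continuous in $f$. It is
therefore a lower semicontinuous function of the subspace $E(z)$, and so is
measurable in $z$.
\end{proof}

For $y\in Y$ and $z=\pi_2y$, we measure growth along $y$ by
$$
\gamma_y(f)=\limsup_{n\to\infty}\tfrac1n\log\|\LL_z^{(n)}f\|_{\sigma^ny}.
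$$
The proof of part (b) below is the Markov--Doeblin argument. Dividing by the
orbit of a positive function, so as to obtain averaging operators, is a familiar
device for random transfer operators (see, for example, \cite{BG}).

\begin{thm}[A single class]\label{thm:class}
For almost every $y$, with $z=\pi_2y$, the following hold.
\begin{enumerate}
\item[(a)] $\gamma_y(f)\le\gamma_y(\chi_y)=P(\pi_1^{-1}y)$ for all $f\in E(z)$.
\item[(b)] There is a linear functional $\eta_y$ on $E(z)$ such that
$\gamma_y(f)<P(\pi_1^{-1}y)$ whenever $\eta_y(f)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
For $f\in E(z)$, write $f_n=\LL_z^{(n)}f$ and $h_n=\LL_z^{(n)}\chi_y$. By
\eqref{eq:class}, on $U_{\sigma^ny}$ we have
$$
h_n(x)=\sum_{w\colon wx_0\in\W_n(y)}e^{S_n\phi(wx)}>0
\quad\text{and}\quad|f_n(x)|\le\|f\|_\infty h_n(x).
$$
Grouping the terms of $p_n(\pi_1^{-1}y)$ according to the symbol $\xi_n$ of a
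maximizing point, and using \eqref{eq:dist}, gives
$$
\frac{p_n(\pi_1^{-1}y)}{C|A|}\le\|h_n\|_{\sigma^ny}\le C\,p_n(\pi_1^{-1}y).
$$
This proves (a). From \eqref{eq:dist} we also obtain, for
$x,x'\in U_{\sigma^ny}$ with $x_0=x'_0$,
\begin{equation}\label{eq:h}
h_n(x')\le Ch_n(x)\quad\text{and}\quad
|h_n(x')-h_n(x)|\le C\,d(x,x')h_n(x).
\end{equation}

\smallskip\noindent\emph{The functional.}
Let $u_n=f_n/h_n$ on $U_{\sigma^ny}$. Let $I_n$ be the smallest closed interval
containing the values of $u_n$, and let $|I_n|$ be its length. Applying
\eqref{eq:class} at $\sigma^ty$ to $f_t$ and $h_t$ shows that for
$x\in U_{\sigma^{t+n}y}$,
\begin{equation}\label{eq:avg}
u_{t+n}(x)=\sum_{w\colon wx_0\in\W_n(\sigma^ty)}
\frac{e^{S_n\phi(wx)}h_t(wx)}{h_{t+n}(x)}\,u_t(wx),
\end{equation}
where the weights are positive and sum to $1$. Hence
$I_0\supset I_1\supset\cdots$.

Pick points $x^n\in U_{\sigma^ny}$. The linear functionals $f\mapsto u_n(x^n)$ on
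the finite-dimensional space $E(z)$ are uniformly bounded. Let $\eta_y$ be the
limit of a subsequence, so that $\eta_y(f)\in I_n$ for every $n$. From now on
suppose that $\eta_y(f)=0$. Then
\begin{equation}\label{eq:zero}
|u_n|\le|I_n|\quad\text{for all }n.
\end{equation}
By (a), it suffices to show that $|I_n|$ decays exponentially.

\smallskip\noindent\emph{The contraction.}
Fix one of the measures $\nu_i$. Choose $K_0\ge1$ so that $K\circ\pi_2\le K_0$ on
a set of positive $\nu_i$-measure, and then $q$ so that
$2CK_0\beta^q\le\frac12$. By Lemma \ref{lem:fibres}(b), there is an $l>q$ for
which
$$
G=\{y'\in Y\colon K(\pi_2y')\le K_0\text{ and $y'$ is $(q,l)$-connected}\}
$$
has $\nu_i(G)>0$. Put $\delta=C^{-1}|A|^{-l}e^{-2l\|\phi\|_\infty}$. We claim that
\begin{equation}\label{eq:contract}
|I_{t+l}|\le(1-\delta/2)|I_t|\quad\text{whenever }\sigma^ty\in G.
\end{equation}

Let $H=\|h_t\|_{\sigma^ty}$, let $a\in A_{\sigma^ty}$ be a symbol on whose
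cylinder $h_t$ attains the value $H$, and let $v\in\W_q(\sigma^ty)$ begin with
$a$. Take $x,x'\in[v]$. By \eqref{eq:zero} and \eqref{eq:h}, we have
$\|\one_{[a]}f_t\|_\infty\le C|I_t|h_t(x)$. Since $f_t\in E(\sigma^tz)$, the
second inequality of \eqref{eq:K}, with \eqref{eq:h} and \eqref{eq:zero}, gives
\begin{align*}
|u_t(x)-u_t(x')|&\le\frac{|f_t(x)-f_t(x')|}{h_t(x)}
+|u_t(x')|\frac{|h_t(x')-h_t(x)|}{h_t(x)}\\
&\le(CK_0+C)\beta^q|I_t|\le\tfrac12|I_t|.
\end{align*}
So $u_t([v])$ lies in an interval $J\subset I_t$ of length at most
$\frac12|I_t|$.

Now take any $x\in U_{\sigma^{t+l}y}$ and consider \eqref{eq:avg} with $n=l$.
Since $\sigma^ty$ is $(q,l)$-connected, one of the terms has $wx\in[v]$. The
numerator of its weight is at least $e^{-l\|\phi\|_\infty}H/C$, by \eqref{eq:h}.
The denominator is at most $|A|^le^{l\|\phi\|_\infty}H$, by \eqref{eq:class}. The
weight is thus at least $\delta$, and so
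$$
u_{t+l}(x)\in\delta J+(1-\delta)I_t.
$$
This interval does not depend on $x$ and has length at most
$(1-\delta/2)|I_t|$, which proves \eqref{eq:contract}.

By the ergodic theorem, for $\nu_i$-a.e.\ $y$ there are $(\nu_i(G)+o(1))n$ times
$0\le t\le n-l$ with $\sigma^ty\in G$. At least a fraction $1/l$ of them lie in a
single residue class modulo $l$. Applying \eqref{eq:contract} at those times
gives
\[
\limsup_{n\to\infty}\tfrac1n\log|I_n|\le
\frac{\nu_i(G)}l\log(1-\delta/2)<0.\qedhere
\]
\end{proof}

As in \cite{AHQ}, the exponent is now identified by the relative variational
principle, and indicator functions give the lower bound on its multiplicity.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $r=r_\pi(\nu)$, and fix $z$ outside the null sets above. The set
$\pi^{-1}z$ is the union of the finitely many sets $\pi_1^{-1}y$ with
$y\in\pi_2^{-1}z$. So Theorem \ref{thm:RVP} for $\pi$ gives
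$r=\max_yP(\pi_1^{-1}y)$. Let $T$ be the set of those $y$ that attain the
maximum. By Theorem \ref{thm:RVP} for $\pi_1$, we have
$P(\pi_1^{-1}y)=r_{\pi_1}(\nu_i)$ when $y$ is generic for $\nu_i$. Hence
$|T|=M$, by Theorem \ref{thm:Yoo}.

Let $f\in E(z)\setminus\{0\}$. By Poincar\'e recurrence, $K(\sigma^nz)$ is
bounded along a sequence of times $n\to\infty$. Applying the first inequality of
\eqref{eq:K} to $\LL_z^{(n)}f$ at those times gives
\begin{equation}\label{eq:upper}
\lambda\le\max_{y\in\pi_2^{-1}z}\gamma_y(f).
\end{equation}
In particular $\lambda\le r$, by Theorem \ref{thm:class}(a).

Let $S$ be the span of $\{\chi_y\colon y\in T\}$, which has dimension $M$ because
the $U_y$ are disjoint. A non-zero $g\in S$ equals a non-zero constant on $U_y$
for some $y\in T$. Then \eqref{eq:class} and Theorem \ref{thm:class}(a) give
$\gamma_y(g)=\gamma_y(\chi_y)=r$. It follows that $\lambda=r$ and that
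$S\cap F(z)=\{0\}$. Hence $\dim E(z)\ge M$.

If $\dim E(z)>M$, some non-zero $f\in E(z)$ satisfies $\eta_y(f)=0$ for all
$y\in T$. Then $\gamma_y(f)<r$ for $y\in T$ by Theorem \ref{thm:class}(b), and for
$y\notin T$ by Theorem \ref{thm:class}(a). This contradicts \eqref{eq:upper}, so
$\dim E(z)=M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:locconst}]
Take $N$ so large that in the $N$-block presentation, $X$ is one-step and both
$\pi(x)_0$ and $\phi(x)$ depend only on $x_0$. The space $\mathsf{LC}$ of
functions of $x_0$ is then invariant under every $\LL_z$. It contains the space
$S$ above, which we have shown to be a complement of $F(z)$. Hence
$\mathsf{LC}=S\oplus(\mathsf{LC}\cap F(z))$. So the top exponent on $\mathsf{LC}$
is $r_\pi(\nu)$, and the functions that grow more slowly form a subspace of
codimension $M$.
\end{proof}

\end{document}
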